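\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\dlm}{\underline{m}}
\newcommand{\dll}{\underline{l}}
\newcommand{\dle}{\underline{e}}
\newcommand{\fie}{\Bbbk}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndC}{\mathbb{C}}
\newcommand{\ndP}{\mathbb{P}}
\newcommand{\BG}[1]{\mathbb{B}_{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\bd}{\mathrm{bd}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
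\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The kernel of the shuffle map]
{The kernel of the shuffle map in arbitrary degree and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Zheng computed the dimension of the kernel of the shuffle map
for diagonal braidings in characteristic zero, in the minimal degrees in which
it is non-zero. We compute it in the first such degree for every braiding over
every field. For diagonal braidings we then drop the minimality. Over any
field, the dimension in each degree, and hence the Hilbert series of the Nichols
algebra, is determined by the characteristic and by an explicit group of
multiplicative relations among the entries of the braiding matrix. In
characteristic zero, the dimension formula extends to an identity valid in all
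degrees.
\end{abstract}
\maketitle

\section{Introduction}

The Nichols algebra $\NA(V)$ of a braided vector space $(V,c)$ is the quotient
of the tensor algebra $T(V)$ by the kernels of the braided symmetrizers
\cite{Sch}. If $V$ is of diagonal type and the root system is finite, then the
Hilbert series of $\NA(V)$ can be read off from the Weyl groupoid \cite{H06}.
For a general braiding matrix $\bq=(q_{ij})_{1\le i,j\le n}$ no such description
is known. To know the Hilbert series is the same as to know, for each
$\dlm\in\ndN_0^n$, the dimension of the kernel of the shuffle map $S_{1,m-1}$ on
the component $V_{\dlm}$ of $T(V)$, where $m=|\dlm|$.

Determinants of the symmetrizer were studied by Varchenko \cite{Var} and by
Flores de Chela and Green \cite{FlG}. Fr{\o}nsdal and Galindo \cite{FrG} found
the dimension $(m-2)!$ in multilinear degrees, assuming that there are no
relations of lower degree, and Fr{\o}nsdal \cite{Fr} studied several
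simultaneous constraints on $\bq$. The closest result is due to Heckenberger and
Zheng \cite{HZ}. They gave explicit polynomials $P_{\dlm}$ whose non-vanishing
at $\bq$ characterizes $\NA(V)=T(V)$. They also proved that the kernel on
$V_{\dlm}$ has dimension $n_1(\bq)-n_2(\bq)$, a difference of two sums of
numbers of Lyndon words, if the characteristic is zero and $\dlm$ is minimal
with $P_{\dlm}(\bq)=0$.

Our first result removes the assumptions on the field and on the type of the
braiding. Let $\alpha=\sigma_{m-1}\cdots\sigma_1$, $\beta=\alpha\sigma_1$,
$\theta=\alpha^m$ and $N_\alpha=1+\alpha+\cdots+\alpha^{m-1}$.

\begin{theo}\label{intro1}
(see Theorem~\ref{th:first} and Corollary~\ref{co:diag})
Let $V$ be a finite-dimensional braided vector space over any field, and let
$m\ge2$. If $\NA(V)$ has no relations of degree less than $m$, then on
$V^{\ot m}$
$$\dim\ker S_{1,m-1}=\dim\ker(1-\beta)-\dim N_\alpha\big(\ker(1-\theta)\big).$$
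For diagonal braidings, the formula of \cite{HZ} holds in characteristic $p$
once the summands of $n_2(\bq)$ with index divisible by $p$ are omitted.
\end{theo}

The main difficulty is the minimality of $\dlm$. For $\dll\in\ndN_0^n$ consider
the monomial
$$\Theta_{\dll}=\prod_ip_{ii}^{l_i(l_i-1)}\prod_{i<j}(p_{ij}p_{ji})^{l_il_j}.$$
We call $\dll$ \emph{resonant} if $|\dll|\ge2$ and $\Theta_{\dll}(\bq)=1$. Let
$\Lambda_{\dlm}(\bq)$ be the group of those Laurent monomials $u$ in the
$p_{ij}$ such that $u(\bq)=1$ and some positive power of $u$ lies in the group
generated by the $\Theta_{\dll}$ with $\dll\le\dlm$ resonant.

\begin{theo}\label{intro2}
(see Theorem~\ref{th:rigid})
For every field, every $\bq$ and every $\dlm$, the dimension of
$\ker(S_{1,m-1}|V_{\dlm})$ and the dimension of $\NA(V)_{\dlm}$ depend only on
the characteristic of the field and on the group $\Lambda_{\dlm}(\bq)$.
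\end{theo}

Thus these dimensions are constant on the strata of the arrangement of
hypersurfaces $\Theta_{\dll}=1$, $\dll\le\dlm$, in the torus of braiding
matrices. No further degeneration occurs inside a stratum, however many
relations are already present. In characteristic zero, general results of Budur
and Wang \cite{BW} say that jump loci of this kind are built from torsion
translates of subtori, but they do not say which subtori occur.

To give the value of the dimension, let $\sum c_{\dll}t^{\dll}$ be the inverse
of the Hilbert series of $\NA(V)$, and let
$b_j(\dlm)=\dim\Tor_j^{\NA(V)}(\fie,\fie)_{\dlm}$. In
Section~\ref{basic} we define an integer $n_{\dlm}(\bq)$ by an explicit formula
in $\bq$ and the numbers $\dim\NA(V)_{\dll}$, $\dll<\dlm$. In the situation of
\cite{HZ} it is $n_1(\bq)-n_2(\bq)$.

\begin{theo}\label{intro3}
(see Theorem~\ref{th:dim})
Assume that the characteristic is zero, and let $m=|\dlm|\ge2$. Then
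$\dim\ker(S_{1,m-1}|V_{\dlm})=\sum_{\dll\le\dlm}c_{\dll}\dim V_{\dlm-\dll}$,
where $c_{\dlm}=0$ if $\dlm$ is not resonant, and otherwise
$$c_{\dlm}=n_{\dlm}(\bq)+b_3(\dlm)-2b_4(\dlm)+3b_5(\dlm)-\cdots.$$
If $\Theta_{\dlm}$ is multiplicatively independent of the $\Theta_{\dll}$ with
$\dll<\dlm$ resonant, then $b_j(\dlm)=0$ for all $j\ge3$.
\end{theo}

The numbers $b_j(\dlm)$, $j\ge3$, depend only on the multiplication of $\NA(V)$
in degrees below $\dlm$. We have no closed formula for them when the resonances
are dependent, and we have no analogue of Theorem~\ref{intro3} in positive
characteristic. The vanishing of relations in non-resonant degrees is known, see
\cite{Fang}.

Theorems~\ref{intro2} and~\ref{intro3} are proved with sheaves on configuration
spaces. The homological meaning of the symmetrizer goes back to Schechtman and
Varchenko, see \cite{Var}, and has been developed by Kapranov and Schechtman
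\cite{KS} and by Bigelow and Martel \cite{BM}. We prove the version needed for
Theorem~\ref{intro2} over any field. Theorem~\ref{intro3} relies on \cite{KS}
and on the hard Lefschetz theorem of Sabbah and Mochizuki \cite{Sab,Moc}. Sawin
and Whitehead \cite{Saw,SW} have used the same sheaves, with point counts over
finite fields, to study the cohomology of Nichols algebras at roots of unity.

Section~\ref{basic} fixes the notation and relates the shuffle map to the
Hilbert series. Section~\ref{first} proves Theorem~\ref{intro1}. In
Section~\ref{conf} we express the rank of the symmetrizer topologically, and in
Section~\ref{rigid} we deduce Theorem~\ref{intro2}. Section~\ref{dim} contains
the proof of Theorem~\ref{intro3} and examples.

\section{Notation and basic properties}\label{basic}

Let $\fie$ be a field and let $(V,c)$ be a finite-dimensional braided vector
space over $\fie$. The braid group $\BG m$, with generators
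$\sigma_1,\dots,\sigma_{m-1}$, acts on $V^{\ot m}$, and we use the same symbol
for an element of its group ring and for the corresponding operator. The
\emph{shuffle map} is
$$S_{1,m-1}=1+\sigma_1+\sigma_2\sigma_1+\cdots+\sigma_{m-1}\cdots\sigma_1.$$
The \emph{symmetrizer} $S_m$ is the sum of the $m!$ positive permutation braids.
One has $S_m=S_{1,m-1}(\mathrm{id}\ot S_{m-1})$, and the degree $m$ part of
$\NA(V)$ is $V^{\ot m}/\ker S_m$.

Except in Section~\ref{first}, $V$ is of diagonal type. It has a basis
$x_1,\dots,x_n$ with $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where
$\bq\in(\fie^\times)^{n\times n}$. Then $T(V)$ and $\NA(V)$ are graded by
$\ndN_0^n$, with $\deg x_i=\dle_i$. We order $\ndN_0^n$ componentwise and always
write $m$ for $|\dlm|=\sum m_i$. The full twist acts on $V_{\dlm}$ by the scalar
$\Theta_{\dlm}(\bq)$.

\begin{defi}
Let $\mathfrak M$ be the group of Laurent monomials in the $p_{ij}$. Let
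$\cR_{\dlm}(\bq)$ be the set of resonant $\dll\le\dlm$. Let
$\overline\Lambda_{\dlm}(\bq)$ consist of those $u\in\mathfrak M$ which have a
positive power in the group generated by the $\Theta_{\dll}$,
$\dll\in\cR_{\dlm}(\bq)$, and let
$$\Lambda_{\dlm}(\bq)=\{u\in\overline\Lambda_{\dlm}(\bq)\mid u(\bq)=1\}.$$
For $a\in\ndZ^{n\times n}$ and $u=\prod p_{ij}^{u_{ij}}$ put
$\langle a,u\rangle=\sum a_{ij}u_{ij}$.
\end{defi}

\begin{rema}\label{re:Lambda}
The group $\overline\Lambda_{\dlm}(\bq)$ is a direct summand of $\mathfrak M$,
and $\Lambda_{\dlm}(\bq)$ has finite index in it. A degree $\dll\le\dlm$ with
$|\dll|\ge2$ is resonant if and only if $\Theta_{\dll}\in\Lambda_{\dlm}(\bq)$.
Hence $\Lambda_{\dlm}(\bq)$ determines $\cR_{\dll}(\bq)$,
$\overline\Lambda_{\dll}(\bq)$ and $\Lambda_{\dll}(\bq)$ for all $\dll\le\dlm$.
\end{rema}

Define integers $c_{\dll}$ and $\mu_{\dll}$ by
\begin{equation}\label{eq:C}
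C(t)=\Big(\sum_{\dll}\dim\NA(V)_{\dll}\,t^{\dll}\Big)^{-1}
=\sum_{\dll}c_{\dll}t^{\dll}=\prod_{\dll\ne0}(1-t^{\dll})^{\mu_{\dll}}.
\end{equation}
The bar complex shows that $c_{\dll}=\sum_j(-1)^jb_j(\dll)$. For $|\dll|\ge2$ we
have $b_0(\dll)=b_1(\dll)=0$, and $b_2(\dll)$ is the number of defining
relations of degree $\dll$. For the free algebra, $\mu_{\dll}$ is the number
$\ell_{\dll}$ of Lyndon words of degree $\dll$.

\begin{lemm}\label{le:Hilbert}
For $\dlm\ne0$ we have
$\dim\ker(S_{1,m-1}|V_{\dlm})=\sum_{\dll\le\dlm}c_{\dll}\dim V_{\dlm-\dll}$.
\end{lemm}

\begin{proof}
We use the classical freeness argument of Milnor and Moore. Let $A$ be the
quantum shuffle algebra, that is, the space $T(V)$ with the shuffle product and
the deconcatenation coproduct $\Delta$. Then $\NA(V)$ is the Hopf subalgebra of
$A$ generated by $V$, and $S_{1,m-1}$ is the multiplication
$V\ot A_{m-1}\to A_m$. Thus the cokernels of the shuffle maps are the components
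of positive degree of $\bar A=A/\NA(V)^+A$. Let $\pi:A\to\bar A$ be the
projection, and choose a graded section of it. The multiplication
$\NA(V)\ot\bar A\to A$ is surjective by induction on the degree. Its composite
with $(\mathrm{id}\ot\pi)\Delta$ sends $b\ot\bar a$ to $b\ot\bar a$ plus terms
whose second factor has smaller degree. Hence it is also injective. So the
Hilbert series of $\bar A$ is $C(t)$ times that of $T(V)$. Kernel and cokernel
of $S_{1,m-1}|V_{\dlm}$ have the same dimension, which proves the claim.
\end{proof}

\begin{defi}\label{de:n}
For $\dll\ne0$ and $k\ge1$ with $k\dll\le\dlm$ let
$$Q_{\dlm,\dll,k}=\prod_ip_{ii}^{l_i(2m_i-kl_i-1)}
\prod_{i<j}(p_{ij}p_{ji})^{m_il_j+m_jl_i-kl_il_j}.$$
This is the unique monomial whose $k$-th power is
$\Theta_{\dlm}/\Theta_{\dlm-k\dll}$. For resonant $\dlm$ let
$$n_{\dlm}(\bq)=-(c_{\dlm}+\mu_{\dlm})-\sum_{(\dll,k)}\mu_{\dll}\,c_{\dlm-k\dll},$$
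where the sum is over all pairs with $0<\dll<\dlm$, $k\ge1$, $k\dll\le\dlm$ and
$Q_{\dlm,\dll,k}(\bq)=1$.
\end{defi}

Note that $c_{\dlm}+\mu_{\dlm}$ is the coefficient of $t^{\dlm}$ in
$\prod_{0<\dll<\dlm}(1-t^{\dll})^{\mu_{\dll}}$. Hence $n_{\dlm}(\bq)$ involves
the Hilbert series only in degrees below $\dlm$.

\section{The shuffle map in the first singular degree}\label{first}

In this section the braiding is arbitrary. Fix $m\ge2$, let
$\alpha,\beta,\theta,N_\alpha$ be as in the introduction, and put
$$S=S_{1,m-1},\qquad S'=S_{1,m-2}=S-\alpha,\qquad
N_\beta=1+\beta+\cdots+\beta^{m-2}.$$
The full twist $\theta=\alpha^m=\beta^{m-1}$ is central in $\BG m$, see for
instance \cite[Section~4.1]{Fang}. By \cite[Lemma~3.2]{HZ}, a variant of an
identity in \cite{DKKT},
\begin{equation}\label{eq:DKKT}
(1-\alpha)S=S'(1-\beta).
\end{equation}

\begin{lemm}\label{le:norm}
In $\ndZ\BG m$ we have $SN_\beta=N_\alpha S'$.
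\end{lemm}

\begin{proof}
By \eqref{eq:DKKT},
$(1-\alpha)SN_\beta=S'(1-\theta)=(1-\theta)S'=(1-\alpha)N_\alpha S'$.
The ring $\ndZ\BG m$ is graded by $\deg\sigma_i=1$, and the term of lowest
degree in $1-\alpha$ is $1$. Hence $1-\alpha$ is not a zero divisor.
\end{proof}

For a $\BG m$-module $M$ and $g\in\BG m$ let $M^g=\ker(1-g)$.

\begin{prop}\label{pr:exact}
Let $M$ be a $\ndZ\BG m$-module on which $S'$ is bijective. Then there is an
exact sequence
$$0\longrightarrow\ker(S|M)\longrightarrow M^\beta
\xrightarrow{\ S\ }N_\alpha M^\theta\longrightarrow0.$$
\end{prop}

\begin{proof}
Since $S'$ is injective, \eqref{eq:DKKT} gives $\ker S\subseteq M^\beta$. Let
$x\in M^\beta\subseteq M^\theta$. Then $Sx\in M^\alpha$ by \eqref{eq:DKKT}, so
$mSx=N_\alpha Sx$. By Lemma~\ref{le:norm}, $(m-1)Sx=SN_\beta x=N_\alpha S'x$.
Subtracting, we get $Sx=N_\alpha\alpha x\in N_\alpha M^\theta$.

Conversely, $S'$ commutes with $\theta$ and hence is bijective on $M^\theta$.
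Since $N_\beta M^\theta\subseteq M^\beta$, we obtain
$N_\alpha M^\theta=N_\alpha S'M^\theta=SN_\beta M^\theta\subseteq SM^\beta$.
\end{proof}

\begin{theo}\label{th:first}
Let $V$ be a finite-dimensional braided vector space over any field.
\begin{enumerate}
\item Assume that $\NA(V)$ has no relations of degree less than $m$, and let
$M=V^{\ot m}$. Then
$$\dim\ker S_m=\dim\ker S_{1,m-1}=\dim M^\beta-\dim N_\alpha M^\theta.$$
\item We have $\NA(V)=T(V)$ if and only if
$\dim(V^{\ot m})^\beta=\dim N_\alpha(V^{\ot m})^\theta$ for all $m\ge2$.
\end{enumerate}
If $m\ne0$ in $\fie$, then $N_\alpha M^\theta=M^\alpha$.
\end{theo}

\begin{proof}
In (1) the map $S_{m-1}$ is bijective, and hence so is its factor $S_{1,m-2}$.
Thus Proposition~\ref{pr:exact} applies. Part (2) follows by induction on $m$.
Finally, if $m\ne0$ in $\fie$, then $N_\alpha/m$ is a projection of $M^\theta$
onto $M^\alpha$.
\end{proof}

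We return to diagonal braidings. As in \cite{HZ}, write
$\Theta_{\dlm}=Q_{\dlm}^{N(\dlm)}$, where the monomial $Q_{\dlm}$ is not a
proper power. For resonant $\dlm$ let $d'=N(\dlm)/\mathrm{ord}(Q_{\dlm}(\bq))$
and
$$n_1(\bq)=\sum_{i:m_i>0}\ \sum_{k\mid\gcd(\dlm-\dle_i),\,k\mid d'}
\ell_{(\dlm-\dle_i)/k},\qquad
n_2(\bq)=\sum_{k\mid\gcd(\dlm),\,k\mid d'}\ell_{\dlm/k}.$$

\begin{coro}\label{co:diag}
Let $V$ be of diagonal type over any field $\fie$. Assume that $\dlm$ is
resonant and that $\NA(V)$ has no relations in degrees $\dll<\dlm$. Then
$$\dim\ker(S_{1,m-1}|V_{\dlm})=n_1(\bq)
-\sum_{\substack{k\mid\gcd(\dlm),\ k\mid d'\\ k\ne0\text{ in }\fie}}\ell_{\dlm/k}.$$
\end{coro}

By \cite[Proposition~4.2]{HZ}, the assumption on the relations means that
$P_{\dll}(\bq)\ne0$ for all $\dll<\dlm$ with $|\dll|\ge2$.

\begin{proof}
We apply Proposition~\ref{pr:exact} to $M=V_{\dlm}=M^\theta$. By
\cite[Lemma~3.4]{HZ}, which holds over any field, $\dim M^\beta=n_1(\bq)$. The
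space $M$ is the direct sum of the spans of the rotation classes of words. Each
class contains a unique power $v^k$ of a Lyndon word $v$. On its span, $\alpha$
permutes the $m/k$ basis lines cyclically, and $\alpha^{m/k}$ is the scalar
$\varepsilon=Q_{\dlm}(\bq)^{N(\dlm)/k}$, see the proof of \cite[Lemma~3.3]{HZ}.
There we have
$$N_\alpha=(1+\varepsilon+\cdots+\varepsilon^{k-1})(1+\alpha+\cdots+\alpha^{m/k-1}).$$
Since $\varepsilon^k=1$, this is zero unless $\varepsilon=1$, that is,
$k\mid d'$. In that case it is $k$ times an operator of rank one.
\end{proof}

\begin{exam}\label{ex:char3}
Let $x,y$ be algebraically independent over the prime field, and let
$q_{11}=x^3$, $q_{22}=y^3$, $q_{12}q_{21}=(xy)^{-2}$. The only resonant degree
is $\dlm=(3,3)$, and $Q_{\dlm}(\bq)=1$. We have $n_1(\bq)=2\ell_{(2,3)}=4$ and
$n_2(\bq)=\ell_{(3,3)}+\ell_{(1,1)}=4$. The kernel on $V_{\dlm}$ has dimension
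$1$ in characteristic $3$, and dimension $0$ otherwise. So the formula
$n_1(\bq)-n_2(\bq)$ does fail in positive characteristic.
\end{exam}

\section{The rank of the symmetrizer}\label{conf}

Fix $\dlm$ with $m\ge2$ and put $r(\bq)=\dim\NA(V)_{\dlm}$, the rank of $S_m$ on
$V_{\dlm}$. The field $\fie$ is arbitrary. We use sheaves of $\fie$-vector
spaces on complex varieties; see \cite{BBD,Dim} for the standard facts. For
$s\in\fie^\times$ let $\cK(s)$ be the rank one local system on $\ndC^\times$
with monodromy $s$.

Give the indices $1,\dots,m$ colours, using the colour $i$ exactly $m_i$ times,
and let $G=\prod_i\mathfrak S_{m_i}$ be the group of colour preserving
permutations. For an open set $\Sigma\subseteq\ndP^1$ let
$\Div_{\dlm}(\Sigma)=\Sigma^m/G$ be the space of coloured divisors. Let
$Y=\Div_{\dlm}(\ndC\setminus\{0,1\})$, and let $j:X\to Y$ be the open subset
where the points $z_1,\dots,z_m$ are distinct. For $i\le i'$ let $\Delta_{ii'}$
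be the product of all $z_\nu-z_{\nu'}$ with $\nu\ne\nu'$, $\nu$ of colour $i$
and $\nu'$ of colour $i'$. Let $h=\prod_\nu z_\nu(1-z_\nu)$. For
$\lambda\in\fie^\times$ we define a rank one local system on $X$ by
$$L=L(\bq,\lambda)=h^*\cK(\lambda)\ot\bigotimes_i\Delta_{ii}^*\cK(-q_{ii})
\ot\bigotimes_{i<i'}\Delta_{ii'}^*\cK(q_{ii'}q_{i'i}).$$
We call $\lambda$ \emph{admissible} if none of
$\lambda,\lambda^2,\dots,\lambda^{2m}$ lies in the group generated by the
entries of $\bq$. Admissible elements exist after extending $\fie$.

\begin{rema}\label{re:transport}
Without the factor $h^*\cK(\lambda)$, the local system $L$ extends to all
configurations in $\ndC$ and can be described as follows. At a configuration
with distinct real parts, whose colours from left to right are $i_1,\dots,i_m$,
the fibre is spanned by $x_{i_1}\cdots x_{i_m}$. The counterclockwise exchange
of the $k$-th and the $(k+1)$-st point acts by $-\sigma_k$. Indeed, both local
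systems have the same monodromy around the hypersurfaces $\Delta_{ii'}=0$, and
these loops generate the first homology group.
\end{rema}

We have $X=M_{0,m+3}/G$. Let $\overline M=\overline M_{0,m+3}$ be the moduli
space of stable curves \cite{Knu}, let $\overline X=\overline M/G$, and let
$\pi:\overline M\to\overline X$ be the quotient map. The variety $\overline M$
is smooth and projective, and its boundary has normal crossings. The boundary
components are of two kinds. Let $J\subseteq\{1,\dots,m\}$ have $l_i$ elements
of colour $i$, and put $\deg J=\dll$.
\begin{itemize}
\item For $|J|\ge2$ there is a divisor $D_J$ on which the points $z_\nu$,
$\nu\in J$, collide. The monodromy of $\pi^*L$ around it is
$\Theta_{\dll}(\bq)$.
\item For $J\ne\emptyset$ there are three divisors on which these points tend to
$0$, $1$ or $\infty$. The monodromy is $\Theta_{\dll}(\bq)\lambda^{|J|}$ in the
first two cases, and
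$\Theta_{\dlm-\dll}(\bq)\Theta_{\dlm}(\bq)^{-1}\lambda^{-2|J|}$ in the last.
\end{itemize}
These values follow from the orders of $h$ and $\Delta_{ii'}$ along the
divisors. The signs disappear because the order of $\Delta_{ii}$ is always even.
For admissible $\lambda$, the monodromy around a divisor of the second kind is
never $1$.

Part (1) of the next lemma is a standard argument, compare \cite{CDO}.

\begin{lemm}\label{le:local}
Let $\cD$ be a $G$-stable union of boundary divisors, around each of which the
monodromy of $\pi^*L$ differs from $1$. Let $U=(\overline M\setminus\cD)/G$, let
$j_U:X\to U$ and $\iota:U\to\overline X$ be the inclusions, and let $K$ be
$j_{U!}L$ or $Rj_{U*}L$.
\begin{enumerate}
\item The stalks of $R\iota_*K$ on $\overline X\setminus U$ are zero.
\item If $f:U\to\ndC^\times$ is a morphism, then the direct image of $K$ under
$(\iota,f):U\to\overline X\times\ndC$ has zero stalks on
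$\overline X\times\{0\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first prove the corresponding statements for $\pi^*L$ on $\overline M$. Let
$x\in\overline M$. If $f$ extends to a unit near $x$, in particular if
$x\notin\cD$, then (2) is clear at $(x,0)$. Let $x\in\cD$. Choose local
coordinates $w_1,\dots,w_m$ in which the boundary is a union of coordinate
hyperplanes and $\{w_1=0\}\subseteq\cD$. In (2), $f$ is a unit times a monomial,
which we may assume to be non-constant. After multiplying one coordinate by a
unit, $f$ is a monomial.

The stalks in question are limits of the cohomology of the sets
$W\setminus\cD$ and $(W\setminus\cD)\cap\{|f|<\varepsilon\}$, respectively,
where $W$ is a polydisc around $x$. These sets and the boundary are stable under
rotation of $w_1$. So each set is a product $S^1\times W'$, and on it $K$ is the
exterior product of a non-trivial rank one local system on $S^1$ with a complex
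on $W'$. Hence its cohomology vanishes.

Since $\pi$ is finite, (1) and (2) follow on $\overline X$ with $\pi_*\pi^*L$ in
place of $L$. The group $G$ acts freely on $M_{0,m+3}$, and the trivial
$\fie G$-module has a right resolution by finitely generated free modules.
Therefore $L$ has a right resolution by finite direct sums of copies of
$\pi_*\pi^*L$. The spectral sequence of this resolution proves the lemma.
\end{proof}

Call a closed subset of $Y$ \emph{bounded} if its closure in
$\Div_{\dlm}(\ndC)$ is compact, and let $H_{\bd}^*(Y,-)$ denote cohomology with
bounded supports.

\begin{lemm}\label{le:middle}
Let $\lambda$ be admissible and let $K$ be $j_!L$ or $Rj_*L$. Then the maps
$H_c^*(Y,K)\to H^*_{\bd}(Y,K)\to H^*(Y,K)$ are isomorphisms. These spaces are
concentrated in degree $m$ and have dimension $\dim V_{\dlm}$.
\end{lemm}

\begin{proof}
Let $\cD$ be the union of the divisors of the second kind. The proper map
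$\overline X\to\Div_{\dlm}(\ndP^1)$ is the identity on $X$, and the preimage of
$Y$ is $U$. So $K$ is the direct image of the corresponding complex on $U$. By
Lemma~\ref{le:local}(1) and proper base change, the direct image of $K$ on
$\Div_{\dlm}(\ndP^1)$ has zero stalks outside $Y$. This gives the isomorphisms.

Since $j$ is an affine open embedding, $K[m]$ is perverse. Since $Y$ is affine,
Artin vanishing gives $H^i(Y,K)=0$ for $i>m$ and $H_c^i(Y,K)=0$ for $i<m$.
Finally, $\chi(X)=(-1)^mm!/|G|=(-1)^m\dim V_{\dlm}$.
\end{proof}

\begin{prop}\label{pr:rank}
If $\lambda$ is admissible, then $r(\bq)$ is the rank of the natural map
$H_c^m(X,L)\to H^m(X,L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:middle}, this map is
$$\varphi:H_{\bd}^m(Y,j_!L)\longrightarrow H_{\bd}^m(Y,Rj_*L),$$
and both spaces have dimension $\dim V_{\dlm}$. We use four closed submanifolds
of $X$ of real dimension $m$, consisting of configurations in the strip
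$0<\mathrm{Re}\,z<1$. Over this strip $h^*\cK(\lambda)$ is trivial, so
Remark~\ref{re:transport} applies.
\begin{itemize}
\item $A_0$: all points lie on the interval $(0,1)$.
\item $A_1$: there is one point on each of $m$ fixed disjoint open arcs from $0$
to $1$, which are graphs over $(0,1)$.
\item $F_0$: all points lie on the line $\mathrm{Re}\,z=1/2$.
\item $F_1$: there is one point on each of $m$ fixed vertical lines in the strip.
\end{itemize}
Each of these has one contractible component for each word of degree $\dlm$.
For $A_0$ and $F_1$ the word is read from left to right, and for $A_1$ and $F_0$
from bottom to top.

The closures of $A_0$ and $A_1$ in $Y$ are bounded, and $A_1$ is closed in $Y$.
So there are Gysin maps
$$g_0:H^0(A_0,L)\to H^m_{\bd}(Y,Rj_*L),\qquad
g_1:H^0(A_1,L)\to H^m_{\bd}(Y,j_!L).$$
The closures of $F_0$ and $F_1$ in $Y$ meet bounded sets in compact sets, and
$F_1$ is closed in $Y$. So there are restriction maps
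$$\rho_0:H^m_{\bd}(Y,j_!L)\to H_c^m(F_0,L),\qquad
\rho_1:H^m_{\bd}(Y,Rj_*L)\to H_c^m(F_1,L).$$
The intersections $A_1\cap F_0$, $A_0\cap F_1$ and $A_1\cap F_1$ are
transversal. Hence $\rho_0g_1$, $\rho_1g_0$ and $\rho_1\varphi g_1$ are signed
sums over the intersection points. In the first two cases each component meets
only the component with the same word, and it does so in one point. Thus
$\rho_0g_1$ and $\rho_1g_0$ are bijective. Comparing dimensions, $g_1$ and
$\rho_1$ are bijective.

Identify $H_c^m(F_1,L)$ with $V_{\dlm}$ by Remark~\ref{re:transport}. Identify
$H^0(A_1,L)$ with $V_{\dlm}$ by evaluating at configurations in which the real
part increases with the height of the arc. A component of $A_1$ meets $F_1$ in
one point for each bijection $w\in\mathfrak S_m$ from the arcs to the lines, and
the sign of this point is $\mathrm{sgn}(w)$, up to a global sign. To reach it,
move the points along the arcs with linearly varying real parts. Each pair
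inverted by $w$ is exchanged once, the left point passing below the right one,
and no other pair is exchanged. So the parallel transport is $\mathrm{sgn}(w)$
times the positive permutation braid of $w$. Therefore
$\rho_1\varphi g_1=\pm S_m$.
\end{proof}

\section{Nichols algebras with the same resonances}\label{rigid}

We keep the notation of Section~\ref{conf}. The idea of the next lemma comes
from Deligne's fibre functor on the multiplicative group, see \cite{Katz}.

\begin{lemm}\label{le:Gm}
Let $\cE\to\cE'$ be a morphism of algebraically constructible complexes on
$\ndC^\times$, and let $s\in\fie^\times$. Assume that each of $\cE$, $\cE'$,
$\cE\ot\cK(s)$, $\cE'\ot\cK(s)$ has zero cohomology on small punctured discs
around $0$. Then for each $i$ the maps
$$H^i(\ndC^\times,\cE)\to H^i(\ndC^\times,\cE'),\qquad
H^i(\ndC^\times,\cE\ot\cK(s))\to H^i(\ndC^\times,\cE'\ot\cK(s))$$
have the same rank.
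\end{lemm}

\begin{proof}
Let $Z$ be the union of a small punctured disc $\{0<|z|\le\varepsilon\}$ and a
ray from $0$ to $\infty$. Choose them so that the cohomology sheaves of the four
complexes are locally constant near $Z$. The inclusion of the punctured disc in
$Z$ is a homotopy equivalence, so all four complexes have zero cohomology on
$Z$. Hence their cohomology on $\ndC^\times$ does not change under the functor
$u_!u^*$, where $u$ is the inclusion of the open set $\ndC^\times\setminus Z$.
This set is simply connected, so $u^*\cK(s)$ is trivial. Thus the two maps are
isomorphic.
\end{proof}

\begin{prop}\label{pr:line}
Let $a\in\ndZ^{n\times n}$, $s\in\fie^\times$ and $\bq'=(q_{ij}s^{a_{ij}})$.
Assume that $\cR_{\dlm}(\bq')=\cR_{\dlm}(\bq)$ and that
$\langle a,\Theta_{\dll}\rangle=0$ for all $\dll\in\cR_{\dlm}(\bq)$. Then
$r(\bq')=r(\bq)$.
\end{prop}

\begin{proof}
Adjoin an indeterminate $\lambda$ to $\fie$, and let $L=L(\bq,\lambda)$ and
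$L'=L(\bq',\lambda)$. Then $L'=L\ot f^*\cK(s)$, where
$$f=\prod_i\Delta_{ii}^{a_{ii}}\prod_{i<j}\Delta_{ij}^{a_{ij}+a_{ji}}.$$
Let $\cD$ be the union of the divisors of the second kind and of all $D_J$ with
$\deg J$ not resonant. It satisfies the assumption of Lemma~\ref{le:local} both
for $L$ and for $L'$. The order of $f$ along $D_J$ is
$\langle a,\Theta_{\deg J}\rangle$, which is zero if $D_J\not\subseteq\cD$.
Hence $f$ extends to a morphism $U\to\ndC^\times$.

Let $\cE=Rf_*j_{U!}L$ and $\cE'=Rf_*Rj_{U*}L$. Then
$H^*(\ndC^\times,\cE')=H^*(X,L)$. Since $\overline X$ is compact,
Lemma~\ref{le:local}(1) gives $H^*(\ndC^\times,\cE)=H_c^*(X,L)$. By the
projection formula, the complexes obtained in the same way from $L'$ are
$\cE\ot\cK(s)$ and $\cE'\ot\cK(s)$.

The cohomology of $\cE$ on a small punctured disc is the stalk at $0$ of its
direct image on $\ndC$. This stalk vanishes by Lemma~\ref{le:local}(2) and
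proper base change for $\overline X\times\ndC\to\ndC$. The same holds for the
other three complexes. The claim now follows from Lemma~\ref{le:Gm} and
Proposition~\ref{pr:rank}.
\end{proof}

\begin{lemm}\label{le:Galois}
Let $N$ be even, let all $q_{ij}$ satisfy $q_{ij}^N=1$, and let $e$ be prime to
$N$. Then $r(\bq)=r(\bq^e)$, where $\bq^e=(q_{ij}^e)$.
\end{lemm}

\begin{proof}
In characteristic zero the two matrices are Galois conjugate. Let the
characteristic be $p>0$. Choose a prime $N'>2m$ not dividing $pN$, and let
$\lambda\in\overline{\fie}$ have order $N'$. Then $\lambda$ is admissible, and
we may replace $\fie$ by a finite field containing $\lambda$ and the $q_{ij}$.
Changing $e$ modulo $N$, we may assume that $e\equiv1\bmod N'$. Since $e$ is
odd, $L(\bq^e,\lambda)=L(\bq,\lambda)^{\ot e}$.

By the comparison theorem, the map in Proposition~\ref{pr:rank} can be computed
in \'etale cohomology. The variety $X$ and the functions $h$ and $\Delta_{ij}$
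are defined over $\mathbb Q$. An automorphism of $\ndC$ with a suitable action
on the roots of unity of order $NN'$ therefore induces an automorphism of the
scheme $X$ which carries each Kummer sheaf in the definition of $L$ to its
$e$-th power. It induces isomorphisms in \'etale cohomology with and without
compact supports, compatible with the natural map between them. Hence the ranks
agree.
\end{proof}

\begin{theo}\label{th:rigid}
Let $V$ and $V'$ be braided vector spaces of diagonal type over fields of the
same characteristic, with $n\times n$ braiding matrices $\bq$ and $\bq'$. Assume
that $\Lambda_{\dlm}(\bq)=\Lambda_{\dlm}(\bq')$. Then for all $0<\dll\le\dlm$ we
have $\dim\NA(V)_{\dll}=\dim\NA(V')_{\dll}$ and
$$\dim\ker(S_{1,|\dll|-1}|V_{\dll})=\dim\ker(S_{1,|\dll|-1}|V'_{\dll}).$$
\end{theo}

\begin{proof}
We may assume that both fields are equal to one algebraically closed field
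$\fie$. By Remark~\ref{re:Lambda} and Lemma~\ref{le:Hilbert} it suffices to
prove $r(\bq)=r(\bq')$. Let
$\overline\Lambda=\overline\Lambda_{\dlm}(\bq)=\overline\Lambda_{\dlm}(\bq')$.
Let $\Gamma(\bq)$ be the set of all $\bq_1\in(\fie^\times)^{n\times n}$ with
$u(\bq_1)=u(\bq)$ for all $u\in\overline\Lambda$. Since $\overline\Lambda$ is a
direct summand of $\mathfrak M$, this is a translate of a torus by a point of
finite order. The cocharacters of this torus are the matrices $a$ with
$\langle a,\overline\Lambda\rangle=0$. Let $\Gamma^\circ(\bq)$ be the open
subset of $\Gamma(\bq)$ defined by $\cR_{\dlm}(\bq_1)=\cR_{\dlm}(\bq)$. It
contains $\bq$.

We claim that $r$ is constant on $\Gamma^\circ(\bq)$. As the rank of a matrix
with polynomial entries, $r$ is constant on a dense open subset
$\Gamma'\subseteq\Gamma^\circ(\bq)$. Let $\bq_1\in\Gamma^\circ(\bq)$. A non-zero
Laurent polynomial on a torus remains non-zero on any cocharacter which
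separates its monomials. Hence the translate through $\bq_1$ of some cocharacter
$a$ meets $\Gamma'$. By Proposition~\ref{pr:line}, $r(\bq_1)$ is the value of
$r$ on $\Gamma'$. This proves the claim.

The evaluations at $\bq$ and $\bq'$ are characters of $\overline\Lambda$ with
the same kernel, of finite index $d$. So there is an integer $e$ prime to $d$
with $u(\bq')=u(\bq)^e$ for all $u\in\overline\Lambda$. Points of finite order
are dense in $\Gamma(\bq)$, so $\Gamma^\circ(\bq)$ contains such a point
$\bq_1$. Let $N$ be an even multiple of $d$ and of the order of $\bq_1$.
Changing $e$ modulo $d$, we may assume that it is prime to $N$. Then
$\bq_1^e\in\Gamma^\circ(\bq')$. The claim and Lemma~\ref{le:Galois} give
$r(\bq)=r(\bq_1)=r(\bq_1^e)=r(\bq')$.
\end{proof}

\begin{coro}\label{co:powers}
Fix the characteristic.
\begin{enumerate}
\item The Hilbert series of $\NA(V)$ depends only on the multiplicative
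relations among the elements $q_{ii}$ and $q_{ij}q_{ji}$.
\item Let $a\in\ndZ^{n\times n}$ and $\bq=(q^{a_{ij}})$. Then
$\dim\NA(V)_{\dlm}$ is the same for all $q$ whose order, finite or not, exceeds
$|\langle a,\Theta_{\dll}\rangle|$ for all $\dll\le\dlm$.
\end{enumerate}
\end{coro}

\begin{proof}
The group $\Lambda_{\dlm}(\bq)$ consists of monomials in the $p_{ii}$ and
$p_{ij}p_{ji}$, which gives (1). In (2), the resonant degrees $\dll\le\dlm$ are
those with $|\dll|\ge2$ and $\langle a,\Theta_{\dll}\rangle=0$, and hence
$\Lambda_{\dlm}(\bq)=\overline\Lambda_{\dlm}(\bq)$ does not depend on $q$.
\end{proof}

\begin{rema}
For quantized Kac--Moody algebras in characteristic zero, with $q$ not a root of
unity, (2) is closely related to a theorem of Tanisaki \cite{Tan}.
Example~\ref{ex:char3} shows that the characteristic cannot be omitted from
Theorem~\ref{th:rigid}. Nor can $\Lambda_{\dlm}(\bq)$ be replaced by
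$\cR_{\dlm}(\bq)$, as the cases $n=1$, $m=2$, $q_{11}=\pm1$ show.
\end{rema}

\section{The dimension of the kernel in arbitrary degree}\label{dim}

Now let $\fie$ have characteristic zero. The field generated by the $q_{ij}$
embeds in $\ndC$, so we may assume that $\fie=\ndC$. For a graded vector space
we write $\sdim$ and $\str$ for the alternating sums of dimensions and traces.

Choose $\gamma_{ij}\in\ndC$, $i\le j$, with $\exp(2\pi\mathrm i\gamma_{ii})=-q_{ii}$
and $\exp(2\pi\mathrm i\gamma_{ij})=q_{ij}q_{ji}$ for $i<j$. On
$Y_{\dll}=\Div_{\dll}(\ndC)$ consider the multivalued function
$\Phi_{\dll}=\prod_{i\le j}\Delta_{ij}^{\gamma_{ij}}$. It is invariant under
translations and homogeneous of degree
$$\delta(\dll)=\sum_i\gamma_{ii}l_i(l_i-1)+\sum_{i<j}\gamma_{ij}l_il_j,$$
and $\exp(2\pi\mathrm i\delta(\dll))=\Theta_{\dll}(\bq)$. The constant multiples
of its branches form a local system $L_{\dll}$ on the configurations of distinct
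points, namely that of Remark~\ref{re:transport}. Let $I_{\dll}$ be its
intermediate extension to $Y_{\dll}$, normalized so that it extends $L_{\dll}$
in degree zero. Let $W_{\dll}$ be the cohomology of the stalk of $I_{\dll}$ at
the divisor supported at $0$. We use two known results.

\begin{itemize}
\item[(KS)] By Kapranov and Schechtman
\cite[Theorems~3.3.1, 3.3.3, Corollary~3.3.5]{KS}, the degree $m$ part of
$\Tor_j^{\NA(V)}(\fie,\fie)$ is the $(m-j)$-th intersection cohomology of
$\Sym^m(\ndC)$ with coefficients in the local system given by $V^{\ot m}$ and
the braiding $-c$. We apply this in the category of $\ndZ^n$-graded vector
spaces. As $Y_{\dll}$ is a cone, we get
$$\dim W_{\dll}^i=b_{|\dll|-i}(\dll),\qquad \sdim W_{\dll}=(-1)^{|\dll|}c_{\dll}.$$
\item[(SM)] By Sabbah and Mochizuki \cite{Sab,Moc}, the hard Lefschetz theorem
and the decomposition theorem hold for semisimple perverse sheaves on smooth
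complex projective varieties. This includes the intermediate extension of any
rank one local system.
\end{itemize}

For $g\in\ndC^\times$, the substitution $z\mapsto gz$ preserves $L_{\dll}$ and
hence acts on $I_{\dll}$. We denote this action by $g^*$.

\begin{lemm}\label{le:homog}
If $W_{\dll}\ne0$, then $\Theta_{\dll}(\bq)=1$, and $g^*$ acts on $W_{\dll}$ by
$g^{\delta(\dll)}$.
\end{lemm}

\begin{proof}
For $u\in\ndC$, the map $e^{-u\delta(\dll)}(e^u)^*$ is the parallel transport in
$L_{\dll}$ along the flow $z\mapsto e^uz$. These maps form an isomorphism
between the pull-backs of $L_{\dll}$ under the action and under the projection.
It extends to the two pull-backs of $I_{\dll}$ to $\ndC\times Y_{\dll}$, both of
which are intermediate extensions. On $\ndC\times\{0\}$ we get a locally
constant family of automorphisms of $W_{\dll}$, equal to the identity at $u=0$.
So $(e^u)^*$ acts on $W_{\dll}$ by $e^{u\delta(\dll)}$. Taking $u=2\pi\mathrm i$
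gives the first claim.
\end{proof}

Let $\dlm$ be resonant, so that $\delta(\dlm)\in\ndZ$. Then the maps
$g^{-\delta(\dlm)}g^*$ make $I_{\dlm}$ equivariant for $\ndC^\times$. Let
$\widetilde Y=\{z\in\ndC^m\mid\sum z_\nu=0\}$, and let $\widetilde I$ be the
intermediate extension to $\widetilde Y$ of the pull-back of $L_{\dlm}$. On
$\widetilde Y/G\subseteq Y_{\dlm}$, the complex $I_{\dlm}$ is the $G$-invariant
part of the direct image of $\widetilde I$. Away from $0$, the complex
$\widetilde I$ descends to $\ndP^{m-2}=\ndP(\widetilde Y)$, where it is the
intermediate extension $\overline I$ of a $G$-equivariant rank one local system
$\overline L$. Let
$$H=H^*(\ndP^{m-2},\overline I)^G,$$
and let $\eta$ be the cup product with the hyperplane class. We compute
$\sdim H$ in two ways.

\begin{lemm}\label{le:Lefschetz}
We have $b_{m-i}(\dlm)=\dim H^i/\eta H^{i-2}$ for $i\le m-2$, and
$$\sdim H=(-1)^m\sum_j(-1)^j(j-1)b_j(\dlm).$$
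\end{lemm}

\begin{proof}
Since $\dim\widetilde Y=m-1$, the stalk of $\widetilde I$ at $0$ has cohomology
$H^i(\widetilde Y\setminus0,\widetilde I)$ in degrees $i\le m-2$, and zero in
higher degrees. For $i\le m-2$ the map $\eta:H^{i-1}\to H^{i+1}$ is injective by
(SM). So the Gysin sequence of $\widetilde Y\setminus0\to\ndP^{m-2}$ gives
$W_{\dlm}^i\cong H^i/\eta H^{i-2}$, and the first claim follows from (KS). In
the Lefschetz decomposition, a primitive class of degree $i=m-j$ generates
$m-1-i=j-1$ classes, whose degrees all have the parity of $i$. This gives the
second claim.
\end{proof}

A divisor $D\in Y_{\dlm}$ fixed by an element $g\in\ndC^\times$ of order $k$ has
the form
\begin{equation}\label{eq:D}
D=\dll_0[0]+\sum_{\nu=1}^r\dll_\nu\sum_{y^k=w_\nu}[y],
\end{equation}
with distinct $w_1,\dots,w_r\in\ndC^\times$ and
$\dll_1,\dots,\dll_r\ne0$. Put $\dll=\dll_1+\cdots+\dll_r$, so that
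$\dlm=\dll_0+k\dll$.

\begin{lemm}\label{le:trace}
Let $g=\exp(-2\pi\mathrm is/k)$ with $s$ prime to $k$, and let $r\ge1$. The
supertrace of $g^{-\delta(\dlm)}g^*$ on the stalk of $I_{\dlm}$ at $D$ is
$$(-1)^m\,Q_{\dlm,\dll,k}(\bq)^s\,c_{\dll_0}c_{\dll_1}\cdots c_{\dll_r}.$$
\end{lemm}

\begin{proof}
Near $D$, the space $Y_{\dlm}$ is a product with one factor for each point $y$
of $D$. The function $\Phi_{\dlm}$ is the product of the corresponding functions
on the factors and of a single-valued unit $\Psi$, which collects the
differences of points lying near different $y$. The substitution $g^*$
multiplies $\Psi$ by a constant, and this constant is $1$ because $g$ fixes $D$.
By the K\"unneth formula, the stalk at $D$ is therefore
$W_{\dll_0}\ot\bigotimes_{\nu\ge1}W_{\dll_\nu}^{\ot k}$, and $g^*$ acts
factorwise. We may assume that $W_{\dll_0}\ne0$. On this factor $g^*$ acts by
$g^{\delta(\dll_0)}$, by Lemma~\ref{le:homog}. Since $(g^k)^*$ is the identity,
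$g^*$ acts on $W_{\dll_\nu}^{\ot k}$ as the cyclic permutation with Koszul
signs, which has supertrace $\sdim W_{\dll_\nu}$. Hence the supertrace is
$$g^{\delta(\dll_0)-\delta(\dlm)}(-1)^{|\dll_0|+|\dll|}c_{\dll_0}\cdots c_{\dll_r}.$$
By the definitions of $\delta$ and $Q_{\dlm,\dll,k}$,
$$\exp\big(2\pi\mathrm i(\delta(\dlm)-\delta(\dll_0))/k\big)
=(-1)^{(k+1)|\dll|}Q_{\dlm,\dll,k}(\bq).$$
Since $s$ is odd whenever $k$ is even, the total sign is
$(-1)^{|\dll_0|+k|\dll|}=(-1)^m$.
\end{proof}

The following identity is an analogue of the Jantzen sum formula. The conditions
$Q_{\dlm,\dll,k}(\bq)=1$ play the role of the factors of the Shapovalov
determinant, compare \cite{HY}.

\begin{prop}\label{pr:sum}
If $\dlm$ is resonant, then
$$\sum_j(-1)^j\,j\,b_j(\dlm)=-\sum_{(\dll,k)}\mu_{\dll}\,c_{\dlm-k\dll},$$
where the sum is over all $\dll\ne0$ and $k\ge1$ with $k\dll\le\dlm$ and
$Q_{\dlm,\dll,k}(\bq)=1$.
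\end{prop}

\begin{proof}
The points of $\ndP^{m-2}/G$ are the $\ndC^\times$-orbits of the divisors $D$
with centre of mass $0$ which are not supported at $0$. Let
$G_D\subseteq\ndC^\times$ be the finite stabilizer of $D$. The stalk at $[D]$ of
the $G$-invariant direct image of $\overline I$ is the $G_D$-invariant part of
the stalk of $I_{\dlm}$ at $D$. Integrating with respect to the Euler
characteristic, we obtain
$$\sdim H=\int_{\ndP^{m-2}/G}\frac1{|G_D|}\sum_{g\in G_D}
\str\big(g^{-\delta(\dlm)}g^*\,\big|\,(I_{\dlm})_D\big)\,d\chi.$$
We collect the contribution of each $g$. Recall that
$\chi(M_{0,r+1})=(-1)^r(r-2)!$, and that if a finite group $\mathfrak S$ acts on
a variety $T$, then the integral of $1/|\mathrm{Stab}|$ over $T/\mathfrak S$ is
$\chi(T)/|\mathfrak S|$. We write $[t^{\dll}]$ for the coefficient of
$t^{\dll}$.

Let $g=1$. The classes $[D]$ with $r\ge2$ points in the support form the
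quotient by $\mathfrak S_r$ of a union of copies of $M_{0,r+1}$, one for each
ordered tuple of multiplicities. The stabilizers are the groups $G_D$. So the
contribution of $g$ is $(-1)^m$ times
$$[t^{\dlm}]\sum_{r\ge2}\frac{(-1)^r(r-2)!}{r!}(C-1)^r
=[t^{\dlm}](C\log C)-c_{\dlm}.$$

Let $g=\exp(-2\pi\mathrm is/k)$ have order $k\ge2$. All divisors \eqref{eq:D}
have centre of mass $0$. For fixed $r\ge1$ their classes form the quotient by
$\mathfrak S_r$ of a union of copies of $M_{0,r+2}$, the space of tuples
$(w_1,\dots,w_r)$ up to scaling. The stabilizers have order $|G_D|/k$. We have
$\sum_{r\ge1}(-1)^{r-1}(C-1)^r/r=\log C$. By Lemma~\ref{le:trace}, the
contribution of $g$ is therefore $(-1)^m$ times
$$\frac1k\sum_{\dll\ne0,\ k\dll\le\dlm}Q_{\dlm,\dll,k}(\bq)^s\,
c_{\dlm-k\dll}\,[t^{\dll}]\log C.$$
For $k=1$ and $s=0$ this expression is $[t^{\dlm}](C\log C)$. Thus
Lemma~\ref{le:Lefschetz} yields
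$$\sum_j(-1)^jjb_j(\dlm)=\sum_{k\ge1}\frac1k\sum_{s\in(\ndZ/k)^\times}
\sum_{\dll}Q_{\dlm,\dll,k}(\bq)^s\,c_{\dlm-k\dll}\,[t^{\dll}]\log C.$$
Here $Q_{\dlm,\dll,k}(\bq)^k=1$ whenever $c_{\dlm-k\dll}\ne0$, by
Lemma~\ref{le:homog}. Now insert
$\log C=-\sum_{\dll}\sum_{d\ge1}\mu_{\dll}t^{d\dll}/d$, use
$Q_{\dlm,d\dll,k}=Q_{\dlm,\dll,dk}^d$, and put $k'=dk$. For fixed $k'$, the
products $ds$ run once through $\ndZ/k'$. So the right hand side becomes
$$-\sum_{\dll,k'}\mu_{\dll}\,c_{\dlm-k'\dll}\cdot\frac1{k'}
\sum_{s'\in\ndZ/k'}Q_{\dlm,\dll,k'}(\bq)^{s'}.$$
The average over $s'$ is $1$ if $Q_{\dlm,\dll,k'}(\bq)=1$, and $0$ otherwise.
\end{proof}

Call a resonant degree $\dlm$ \emph{independent} if no positive power of
$\Theta_{\dlm}$ lies in the group generated by the $\Theta_{\dll}$ with
$\dll<\dlm$ resonant.

\begin{lemm}\label{le:indep}
If $\dlm$ is independent, then $b_j(\dlm)=0$ for all $j\ge3$.
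\end{lemm}

\begin{proof}
We may assume that $m\ge3$. Choose $a\in\ndZ^{n\times n}$ with
$e=\langle a,\Theta_{\dlm}\rangle\ne0$ and $\langle a,\Theta_{\dll}\rangle=0$
for all resonant $\dll<\dlm$. The function $f$ in the proof of
Proposition~\ref{pr:line} is then a rational section of $\mathcal O(e)$ on
$\ndP^{m-2}$. Let $\rho:\overline M_{0,m+1}\to\ndP^{m-2}$ be the birational
morphism extending the identity of $M_{0,m+1}$. The boundary divisors $D_J$ are
indexed by the proper subsets $J\subset\{1,\dots,m\}$ with $|J|\ge2$. Along
$D_J$, the local system $\overline L$ has monodromy $\Theta_{\deg J}(\bq)$, and
$\rho^*f$ has order $\langle a,\Theta_{\deg J}\rangle$.

Let $U$ be the complement of all $D_J$ with $\deg J$ not resonant. Then
$\overline L$ extends to a local system on $U$. As in Lemma~\ref{le:local}(1),
its direct image on $\overline M_{0,m+1}$ equals its extension by zero, and
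hence is its intermediate extension. By (SM), $\overline I$ is a direct summand
of the direct image of this complex under $\rho$. So $H$ is a direct summand of
$H^*(U,\overline L)$, compatibly with $\eta$. But $f$ trivializes
$\rho^*\mathcal O(e)$ on $U$, so $\eta$ acts by zero. By the hard Lefschetz
theorem, $H^i=0$ for $i<m-2$. The claim follows from Lemma~\ref{le:Lefschetz}.
\end{proof}

\begin{theo}\label{th:dim}
Assume that $\fie$ has characteristic zero, and let $m=|\dlm|\ge2$. Then
$$\dim\ker(S_{1,m-1}|V_{\dlm})=c_{\dlm}+\sum_{\dll<\dlm}c_{\dll}\dim V_{\dlm-\dll},$$
and the following hold.
\begin{enumerate}
\item If $\dlm$ is not resonant, then $c_{\dlm}=0$.
\item If $\dlm$ is resonant, then
$c_{\dlm}=n_{\dlm}(\bq)+\sum_{j\ge3}(-1)^{j+1}(j-2)b_j(\dlm)$.
\item If $\dlm$ is independent, then $c_{\dlm}=n_{\dlm}(\bq)$, and this is the
number of defining relations of $\NA(V)$ of degree $\dlm$.
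\end{enumerate}
\end{theo}

\begin{proof}
The first formula is Lemma~\ref{le:Hilbert}, and (1) follows from
Lemma~\ref{le:homog} and (KS). In Proposition~\ref{pr:sum}, the pair
$(\dll,k)=(\dlm,1)$ contributes $-\mu_{\dlm}$. Subtracting
$c_{\dlm}=\sum_j(-1)^jb_j(\dlm)$ from both sides, we get
$$b_2(\dlm)-2b_3(\dlm)+3b_4(\dlm)-\cdots=n_{\dlm}(\bq).$$
This implies (2), and by Lemma~\ref{le:indep} also (3).
\end{proof}

\begin{rema}
If all resonant $\dll\le\dlm$ are independent, then Theorem~\ref{th:dim} is a
closed recursion for the Hilbert series up to degree $\dlm$.

Assume instead that $\NA(V)$ has no relations below the resonant degree $\dlm$.
In the bar complex, the homology in degrees $j\ge3$ involves only products of
degree less than $\dlm$. So $b_j(\dlm)=0$ for $j\ge3$, as for $T(V)$. Moreover,
$\mu_{\dll}=\ell_{\dll}$ for $\dll<\dlm$, $c_{\dlm}+\mu_{\dlm}=\ell_{\dlm}$, and
the only non-zero $c_{\dll}$ with $\dll<\dlm$ are $c_0=1$ and $c_{\dle_i}=-1$.
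Hence $n_{\dlm}(\bq)=n_1(\bq)-n_2(\bq)$, and we recover
\cite[Theorem~6.2]{HZ}.
\end{rema}

\begin{exam}
The higher Betti numbers cannot be omitted in (2). Let $q$ be transcendental,
$q_{11}=q_{22}=q$ and $q_{12}q_{21}=q^{-1}$. This is Cartan type $A_2$, so
$C=(1-t_1)(1-t_2)(1-t_1t_2)$. For $\dlm=(2,2)$, the pairs $(\dle_1,1)$,
$(\dle_2,1)$ and $((1,1),2)$ each contribute $1$ to the sum in
Definition~\ref{de:n}. Thus $n_{\dlm}(\bq)=1-3=-2$, while $c_{\dlm}=-1$. The
difference is $b_3(\dlm)=1$.
\end{exam}

\begin{exam}
We end with a degree which is not minimal. Let $\zeta$ be a primitive sixth root
of unity, let $q$ be not a root of unity, and let $q_{11}=-1$, $q_{22}=q$,
$q_{12}q_{21}=\zeta q^{-1}$. Then
$\Theta_{\dll}(\bq)=q^{l_2(l_2-l_1-1)}\zeta^{l_1l_2}$. For $\dlm=(2,3)$ we get
$\cR_{\dlm}(\bq)=\{(2,0),(2,3)\}$, and both degrees are independent. Below
$\dlm$ we have $C=1-t_1-t_2+t_1^2$, which agrees there with
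$(1-t_2-t_1t_2)/(1+t_1)$. Hence
$$\mu_{(0,1)}=\mu_{(1,1)}=\mu_{(1,3)}=1,\qquad
\mu_{(0,3)}=\mu_{(2,2)}=0,\qquad c_{\dlm}+\mu_{\dlm}=1.$$
The pairs $(\dll,k)$ with $\dll<\dlm$ and $\mu_{\dll}c_{\dlm-k\dll}\ne0$ are
$((1,3),1)$, $((1,1),2)$ and $((0,1),3)$. The values of $Q_{\dlm,\dll,k}(\bq)$
are $1$, $-\zeta^3=1$ and $\zeta^2\ne1$, respectively. So
$n_{\dlm}(\bq)=-1+1+1=1$. Thus $\NA(V)$ has exactly one defining relation of
degree $(2,3)$, and
$$\dim\ker(S_{1,4}|V_{(2,3)})=1+(10-4-6+1)=2,$$
whereas $n_1(\bq)-n_2(\bq)=1$.
\end{exam}

\end{document}
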